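\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Cl}{\mathbb{C}_\ell}
\newcommand{\gal}[1]{\Gamma_{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
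\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{A short variation on a theorem of Tate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field. We give a short proof of Patrikis's theorem that a geometric representation of $\Gal(\overline{F}/F)$ with symmetric Hodge--Tate weights lifts geometrically through any central torus quotient. The proof uses no root data, no Sen operators, and no local lifting theorem. It also shows that the original assumption, that $F$ be totally imaginary, needs a correction: the theorem holds exactly when $F$ contains a CM field or has no totally real subfield other than $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The lifting problem}
Let $F$ be a number field with absolute Galois group $\gal{F}$, and let $H' \onto H$ be a surjection of linear algebraic groups over $\Qlb$ whose kernel $S$ is a central torus. Neither group is assumed connected or reductive. It follows from a theorem of Tate that every continuous $\rho \colon \gal{F} \to H(\Qlb)$ has a lift:
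\[
\xymatrix{
& H'(\Qlb) \ar[d] \\
\gal{F} \ar@{-->}[ru]^-{\tilde{\rho}} \ar[r]_-{\rho} & H(\Qlb).
}
\]
Conrad (\cite{conrad}) asked whether $\tilde\rho$ can be chosen \textit{geometric}, that is, unramified almost everywhere and de Rham above $\ell$, when $\rho$ is. He found counterexamples over totally real fields. Patrikis's answer (\cite{variations}) involves the following condition, which is expected to hold for every geometric $\rho$ with reductive monodromy group. Write $F_{cm}$ for the largest subfield of $F$ that is CM or totally real, and $\HT_\tau$ for the multi-set of Hodge--Tate weights labeled by an embedding $\tau$.

\begin{hypothesis}[{\cite[Hypothesis 3.2.4]{variations}}]\label{sym}
There is a finite extension $F'/F$ such that the Zariski closure $G$ of $\rho(\gal{F'})$ is connected,\footnote{In \cite{variations}, $G$ is also reductive. We will not need this.} and such that for every irreducible algebraic representation $r$ of $G$:
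\begin{enumerate}
\item for $\tau \colon F' \to \Qlb$, the multi-set $\HT_\tau(r \circ \rho|_{\gal{F'}})$ depends only on $\tau_0= \tau|_{F'_{cm}}$;
\item for some integer $w$ and all $\tau_0$, these multi-sets satisfy $\HT_{\tau_0 \circ c}= w- \HT_{\tau_0}$, where $c$ is complex conjugation on $F'_{cm}$.
\end{enumerate}
\end{hypothesis}

The main lifting theorem of \cite{variations} (Theorem 3.2.10 there) asserts that, over a totally imaginary field, every geometric $\rho$ satisfying Hypothesis \ref{sym} has a geometric lift. A totally imaginary field need not contain a CM field, and for some fields that do not, the assertion is false. We prove it over every number field for which it is true.

\begin{thm}\label{main}
Let $F$ be a number field.
\begin{enumerate}
\item Suppose that $F$ contains a CM field, or that $F_{cm}= \Q$. Then every geometric $\rho \colon \gal{F} \to H(\Qlb)$ satisfying Hypothesis \ref{sym} has a geometric lift $\tilde\rho \colon \gal{F} \to H'(\Qlb)$.
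\item For every other $F$, totally imaginary or not, some geometric $\rho \colon \gal{F} \to \PGL_2(\Qlb)$ with reductive monodromy group satisfies Hypothesis \ref{sym} and has no geometric lift to $\GL_2(\Qlb)$.
\end{enumerate}
\end{thm}

Example \ref{field} gives a totally imaginary field of the second kind. Over the fields in (2), as over all others, Corollary \ref{criterion} says exactly which $\rho$ lift.

The plan of the proof is Patrikis's. One takes a lift with finite-order determinant, shows by comparing highest and lowest weights that its weights are symmetric modulo $\Z$, and twists by a root of an algebraic Hecke character. In \cite{variations}, the weights of the initial lift are defined by Lie algebra-valued Sen operators. They are computed in the root datum of a dual group, after reductions to reductive groups, to connected monodromy, and to connected center. The twisted lift is then Hodge--Tate, and a local lifting theorem of Wintenberger and Conrad (\cite{wintenberger}, \cite[\S 6]{conrad}) is invoked to make it de Rham. Patrikis later gave a coordinate-free account of the totally real case (\cite[\S 5]{sign}), and a version with uniform control of ramification under a different symmetry condition (\cite{goodreduction}).

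Two observations replace this apparatus. First, every central torus quotient is pulled back from a product of maps $\GL_n \to \PGL_n$ (Lemma \ref{pullback}), so we only ever have to twist a linear representation $V$. Second, if $\End(V)$ is de Rham, then its de Rham periods form a central simple algebra. Splitting this algebra writes $V \otimes \mathrm{B}_{\mathrm{dR}}$ as a sum of copies of a single line, which Hensel's lemma identifies (Lemma \ref{key}). This one step produces the fractional weights and shows that they are the only obstruction to being de Rham. The local statement is a close relative of results of Wintenberger, Conrad, and Di Matteo (\cite{dimatteo}; see also \cite{xiao}), and our contribution is its proof. Di Matteo's argument, for instance, rests on Sen's theory and on Fontaine's classification of $\mathrm{B}_{\mathrm{dR}}$-representations.

\subsection{Notation}
Galois representations are continuous, with coefficients in $\Qlb$. Each is defined over a finite extension of $\Ql$. An $H$-valued representation is geometric when its composite with every, or equivalently with one faithful, algebraic representation of $H$ is geometric. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$. CM fields are totally imaginary.

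Let $\Qb$ be the algebraic closure of $\Q$ in $\Qlb$, and let $\Sigma_F$ be the set of embeddings $F \to \Qb$. A \textit{complex conjugation} is an element of $\Gal(\Qb/\Q)$ induced from the usual one by some embedding $\Qb \to \mathbb{C}$. We call a function $f$ from $\Sigma_F$ to an abelian group \textit{balanced} if
\[
f(\tau)+ f(c\tau) \quad \text{is independent of $\tau \in \Sigma_F$ and of the complex conjugation $c$.}
\]

\subsection{What is assumed}
Besides elementary facts about linear algebraic groups, we use three classical inputs.
\begin{itemize}
\item[(T)] Tate's theorem: $H^2(\gal{F}, \Q/\Z)=0$, for the trivial action (\cite[Theorem 4]{serre:wt1}).
\item[(W)] The theory of algebraic Hecke characters: a function $\Sigma_F \to \Z$ gives the labeled Hodge--Tate weights of a geometric character of $\gal{F}$ if and only if it is balanced (\cite{weil}, \cite[Chapters II and III]{serre:ladic}; for the de Rham property, see \cite[Appendix B]{conrad}).
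\item[(F)] The basic formalism of de Rham representations (\cite{fontaine}). The field $B= \mathrm{B}_{\mathrm{dR}}$ carries an action of $\Gal(\Qlb/\Ql)$. It is the fraction field of a stable complete discrete valuation ring $B^+ \supset \Qlb$, with residue field $\Cl$ and a uniformizer $t$ satisfying $g(t)= \varepsilon(g)t$. For $K/\Ql$ finite, $B^{\gal{K}}= K$.
\end{itemize}

\section{Lifting preliminaries}

We first put (T) in the form we need. This is standard; compare \cite[\S 5]{conrad}.

\begin{lemma}\label{tate}
An almost everywhere unramified $\rho \colon \gal{F} \to \PGL_n(\Qlb)$ lifts to an almost everywhere unramified representation $\gal{F} \to \GL_n(\Qlb)$ whose determinant has finite order.
\end{lemma}
\begin{proof}
Say $\rho$ takes values in $\PGL_n(E)$, with $E/\Ql$ finite. As $E^\times/(E^\times)^n$ is finite, the image of $\SL_n(E')$ contains $\PGL_n(E)$ for some finite extension $E'/E(\mu_n)$. Pulling back $\SL_n(E')$ along $\rho$ gives a profinite central extension of $\gal{F}$ by $\mu_n$. By (T), it splits once we enlarge $\mu_n$ to a suitable $\mu_m$. So $\rho$ has a lift $r$ with values in $\mu_m \cdot \SL_n(E')$.

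The image of $r$ is profinite and contains only finitely many scalars. Hence there is a finite Galois extension $L/F$ such that $r(\gal{L})$ contains no non-trivial scalar. At a place unramified for both $\rho$ and $L$, inertia acts by scalars in $r(\gal{L})$, and so acts trivially.
\end{proof}

The next lemma reduces every lifting problem to one of this kind.

\begin{lemma}\label{pullback}
There are homomorphisms $p_i \colon H \to \PGL_{n_i}$, $i=1, \ldots, s$, such that a geometric $\rho \colon \gal{F} \to H(\Qlb)$ has a geometric lift to $H'$ if and only if every $p_i \circ \rho$ has a geometric lift to $\GL_{n_i}$.
\end{lemma}
\begin{proof}
Choose an isomorphism $(\xi_1, \ldots, \xi_s) \colon S \to \mathbb{G}_m^s$. Under translation, the coordinate ring $\mathcal{O}(H')$ is the direct sum of its $S$-eigenspaces, and these are $H'$-stable because $S$ is central. The $\xi_i$-eigenspace is non-zero, since $\mathcal{O}(H')$ surjects onto $\mathcal{O}(S)$. It therefore contains a non-zero finite-dimensional representation $H' \to \GL_{n_i}$, which induces a map $p_i \colon H \to \PGL_{n_i}$. The homomorphism
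\[
H' \longrightarrow H \times_{\prod_i \PGL_{n_i}} \prod_i \GL_{n_i}
\]
is compatible with the projections to $H$ and restricts to $(\xi_1, \ldots, \xi_s)$ on their kernels, so it is an isomorphism. Thus a lift of $\rho$ is the same as a collection of lifts of the $p_i \circ \rho$. Since $H'$ embeds in $H \times \prod_i \GL_{n_i}$, the former is geometric exactly when the latter all are.
\end{proof}

\section{$\ell$-adic Hodge theory with rational weights}

\subsection{Definitions}
Let $V$ be a non-zero representation of $\gal{F}$, given by $r \colon \gal{F} \to \GL_n(E)$ with $E/\Ql$ finite. Given $\tau \in \Sigma_F$, extend it to $\bar\tau \colon \overline{F} \to \Qlb$. For a finite extension $K/\Ql$ containing $E$ and $\tau(F)$, map $\gal{K}= \Gal(\Qlb/K)$ to $\gal{F}$ by $g \mapsto \bar\tau^{-1} g \bar\tau$. Let
\[
V_\tau= B^n, \quad \text{with the semi-linear $\gal{K}$-action} \quad g \cdot x= r(g)\, g(x).
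\]
Another choice of $\bar\tau$ only conjugates $r$ by an element of $\GL_n(E)$. \textit{We always allow $K$ to be enlarged.} In particular, we call a semi-linear representation \textit{trivial} if it has a basis fixed by $\gal{K}$ for some $K$. For $a \in \Q$ and $K$ large, $\varepsilon^a= \exp(a \log \varepsilon)$ is a character $\gal{K} \to \Z_\ell^\times$. We write $V_\tau(a)$ for the twist by it.

Suppose that $V_\tau(a)$ and $V_\tau(a')$ are both trivial. Then so is $B(a-a')^n$, and hence some $x \in B^\times$ satisfies $g(x)= \varepsilon(g)^{a'-a}x$. If $N \geq 1$ clears the denominator of $a-a'$, then $x^N t^{N(a-a')}$ is invariant, so it lies in $K^\times$. Thus $a'-a$ is the valuation of $x$, which is an integer.

\begin{defn}
We say that $V$ is \textit{$\Q$-de Rham} if for every $\tau \in \Sigma_F$ there is an $a \in \Q$ such that $V_\tau(a)$ is trivial. In that case put
\[
\theta_V(\tau)= a \bmod \Z \ \in \Q/\Z.
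\]
Filter $V_\tau(a)^{\gal{K}}$ by its intersections with the lattices $t^i(B^+)^n$. The multi-set $\HT_\tau(V)$ of \textit{weights} consists of the jumps of this filtration, each increased by $a$.
\end{defn}

Replacing $a$ by $a+1$ multiplies the invariants by $t^{-1}$, so the weights do not depend on $a$. As usual, they are also characterized by an isomorphism $\Cl^n \cong \bigoplus_{h \in \HT_\tau(V)} \Cl(-h)$ of semi-linear representations. \textit{Every weight at $\tau$ is congruent to $\theta_V(\tau)$ modulo $\Z$.}

The formalism (F), applied to the $K$-linear representations $V \otimes \varepsilon^a$ of $\gal{K}$, gives the familiar rules:
\begin{itemize}
\item Duals, tensor products, and non-zero subquotients of $\Q$-de Rham representations are $\Q$-de Rham. Weights change sign under duality and add under tensor product. The weights of $V$ are the union of those of the graded pieces of any stable filtration, and their sum is the weight of $\det V$.
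\item For $F'/F$ finite, $V$ is $\Q$-de Rham if and only if $V|_{\gal{F'}}$ is, and $\HT_\tau(V|_{\gal{F'}})= \HT_{\tau|_F}(V)$.
\item $V$ is de Rham at all places above $\ell$ if and only if it is $\Q$-de Rham with $\theta_V=0$. Its weights are then the usual labeled Hodge--Tate weights.\footnote{At a place $v \mid \ell$, after restriction to an open subgroup, $E^n \otimes_{\Ql} \mathrm{B}_{\mathrm{dR}}$ splits according to the embeddings $E \to \overline{F}_v$. The summands are, with repetitions, the $V_\tau$ for $\tau$ inducing $v$. Being de Rham is insensitive to finite restriction.}
\end{itemize}

\subsection{The local lemma}

\begin{lemma}\label{key}
Suppose that $\End(V)$ and $(\det V)^m$, for some $m \geq 1$, are de Rham at all places above $\ell$. Then $V$ is $\Q$-de Rham.
\end{lemma}
\begin{proof}
Fix $\tau$, and let $A= \End_B(V_\tau)^{\gal{K}}$. By assumption $A \otimes_K B= \End_B(V_\tau)$, so $A$ is a central simple $K$-algebra. Passing to a finite extension $K'/K$ replaces $A$ by $A \otimes_K K'$, so we may assume $A \cong M_n(K)$. The matrix units $e_{ij} \in A$ commute with $\gal{K}$, and they give an equivariant isomorphism
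\[
V_\tau \cong \mathcal{L}^{\oplus n}, \qquad \text{where $\mathcal{L}= e_{11}V_\tau$ is a $B$-line.}
\]
Taking determinants, we see that $\mathcal{L}^{\otimes N}$ is trivial for $N= mn$.

Choose a generator $x$ of $\mathcal{L}$ that lies in $(B^+)^n$ and has non-zero reduction $\bar{x} \in \Cl^n$. An invariant generator of $\mathcal{L}^{\otimes N}$ has the form $t^j u\, x^{\otimes N}$, with $j \in \Z$ and $u \in (B^+)^\times$. By Hensel's lemma $u$ is the $N^{th}$ power of a unit, so after rescaling $x$ we may take $u=1$. Write $g \cdot x= \lambda(g)x$. Then $\lambda^N \varepsilon^j=1$, so for $K$ large the function $\zeta= \lambda \varepsilon^{j/N}$ takes values in $\mu_N \subset K$.

In particular the cocycle $\lambda$ takes values in $K^\times$, and so is a character. It is continuous, because $g \cdot \bar{x}= \lambda(g) \bar{x}$ and $\gal{K}$ acts continuously on $\Cl^n$. Hence $\zeta$ is a continuous character of finite order, and enlarging $K$ makes it trivial. Now $x$ is an invariant generator of $\mathcal{L}(j/N)$, so $V_\tau(j/N)$ is trivial.
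\end{proof}

\section{$\GL_1$}

We next determine the characters that are available for twisting.

\begin{lemma}\label{characters}
A function $k \colon \Sigma_F \to \Q$ gives the weights of an almost everywhere unramified $\Q$-de Rham character of $\gal{F}$ if and only if it is balanced.
\end{lemma}
\begin{proof}
Choose $N \geq 2$ with $Nk$ integral. If $\chi$ is such a character with weights $k$, then $\chi^N$ is geometric, and $Nk$ is balanced by (W).

Conversely, if $k$ is balanced, (W) gives a geometric character $\psi$ with weights $Nk$. Apply Lemma \ref{tate} to the projectivization of $\psi \oplus 1^{\oplus (N-1)}$. The resulting lift is $\chi^{-1} \otimes (\psi \oplus 1^{\oplus (N-1)})$ for an almost everywhere unramified character $\chi$, and $\chi^{NM}= \psi^M$ for some $M \geq 1$. By Lemma \ref{key}, $\chi$ is $\Q$-de Rham, and the last equation shows that its weights are $k$.
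\end{proof}

\begin{lemma}\label{balanced}
If $F$ contains a CM field, or if $F_{cm}= \Q$, then every balanced function $\Sigma_F \to \Q/\Z$ lifts to a balanced function $\Sigma_F \to \Q$. If $F$ contains no CM field, then every balanced function $\Sigma_F \to \Q$ is constant.
\end{lemma}
\begin{proof}
The products $cc'$ of two complex conjugations topologically generate a normal subgroup $\Delta$ of $\Gal(\Qb/\Q)$, whose fixed field is the union of all CM fields. By Galois theory, the $\Delta$-orbits on $\Sigma_F$ are the fibers of $\Sigma_F \to \Sigma_{F_{cm}}$. Let $f$ be balanced, with $f(\tau)+f(c\tau)=w$. Then $f(cc'\tau)= w-f(c'\tau)= f(\tau)$. So $f$ is a function on $\Sigma_{F_{cm}}$, a set on which all complex conjugations induce the same involution.

If $F_{cm}$ is CM, this involution has no fixed point. To lift $f$ from $\Q/\Z$ to $\Q$, lift $w$, lift the value of $f$ at one member of each conjugate pair, and use the relation $f(\tau)+f(c\tau)=w$ to define the value at the other. If $F_{cm}= \Q$, then $f$ is constant, and it lifts to a constant. Finally, if $F_{cm}$ is totally real, the involution is trivial and $2f=w$, so a $\Q$-valued $f$ is constant.
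\end{proof}

\section{Galois lifting: the general case}

\subsection{A criterion}

\begin{prop}\label{twist}
An almost everywhere unramified $\Q$-de Rham representation $V$ has a geometric twist if and only if $\theta_V$ lifts to a balanced function $\Sigma_F \to \Q$.
\end{prop}
\begin{proof}
Given a balanced lift $k$, let $\chi$ be a character with weights $k$, as in Lemma \ref{characters}. Then $\theta_{V \otimes \chi^{-1}}=0$, so $V \otimes \chi^{-1}$ is geometric. Conversely, suppose $V \otimes \chi^{-1}$ is geometric. As a subrepresentation of $V \otimes (V \otimes \chi^{-1})^\vee$, the character $\chi$ is almost everywhere unramified and $\Q$-de Rham, with $\theta_\chi= \theta_V$. Its weights are balanced by Lemma \ref{characters}.
\end{proof}

Now let $\rho \colon \gal{F} \to H(\Qlb)$ be geometric. Take $p_1, \ldots, p_s$ as in Lemma \ref{pullback}, and let $V_i$ be a lift of $p_i \circ \rho$ as in Lemma \ref{tate}. The representation $\End(V_i)$ is the composite of $\rho$ with an algebraic representation of $H$, so it is de Rham, and $\det V_i$ has finite order. By Lemma \ref{key}, $V_i$ is $\Q$-de Rham. The lifts of $p_i \circ \rho$ are exactly the twists of $V_i$, so Lemma \ref{pullback}, Proposition \ref{twist}, and Lemma \ref{balanced} give:

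\begin{cor}\label{criterion}
Over any number field $F$, a geometric $\rho$ has a geometric lift to $H'$ if and only if each $\theta_{V_i}$ lifts to a balanced function $\Sigma_F \to \Q$. If $F$ contains no CM field, this happens if and only if each $\theta_{V_i}$ is constant.
\end{cor}

For totally real $F$, criteria of this kind are in \cite[Corollary 3.2.8]{variations} and \cite[Proposition 5.5]{sign}.

\subsection{Hodge--Tate symmetry}

\begin{prop}\label{symmetry}
If $\rho$ satisfies Hypothesis \ref{sym}, then each $\theta_{V_i}$ is balanced.
\end{prop}
\begin{proof}
We drop the index $i$. Restriction $\Sigma_{F'} \to \Sigma_F$ is surjective and commutes with complex conjugations, so we may assume $F'=F$. Let $\tG \subset \GL_n$ be the preimage of $p(G)$. It is connected and contains the image of $\gal{F}$. Choose an irreducible $\tG$-subrepresentation $W \subset V$, and put
\[
U= W^{\otimes n} \otimes (\det V)^{-1}.
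\]
Scalars act trivially on $U$, so $U$ is an algebraic representation of $G$. For each of its composition factors $U_j$, Hypothesis \ref{sym} gives an integer $w_j$ such that
\[
\HT_{c\tau}(U_j)= w_j- \HT_\tau(U_j)
\]
for all $\tau$ and all complex conjugations $c$.

We claim that the $w_j$ are all equal. The radical $R$ of $\tG$ has an eigenvector in $W$, by the Lie--Kolchin theorem, and the connected group $\tG$ preserves each $R$-eigenspace. So $R$ acts by a single character on $W$, and hence on $U$. The characters $(\det U_j)^{\dim U_{j'}}$ and $(\det U_{j'})^{\dim U_j}$ therefore agree on $R$. Since $\tG/R$ is connected and semi-simple, they are equal. It follows that the mean of $\HT_\tau(U_j)$ does not depend on $j$. As $w_j$ is the sum of the means at $\tau$ and at $c\tau$, the claim follows.

Thus $\HT_{c\tau}(U)= w-\HT_\tau(U)$ for a single integer $w$. Because $\det V$ has finite order, the weights of $U$ are the $n$-fold sums of weights of $W$. Comparing extreme weights gives
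\[
n \cdot \max \HT_\tau(W)+ n \cdot \min \HT_{c\tau}(W)= w.
\]
Divide by $n$ and reduce modulo $\Z$ to obtain $\theta_V(\tau)+ \theta_V(c\tau)= w/n \bmod \Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Each $\theta_{V_i}$ is balanced by Proposition \ref{symmetry}, and so lifts to a balanced $\Q$-valued function by Lemma \ref{balanced}. Now apply Corollary \ref{criterion}.
\end{proof}

\section{Examples: the remaining fields}

The representation used below is of the dihedral type that Conrad considered over totally real fields (\cite[Example 6.8]{conrad}). The point is that it still fails to lift over any extension that contains no CM field.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Here $F_0= F_{cm}$ is totally real and different from $\Q$. Let $L= F_0(\sqrt{-1})$, let $\sigma$ generate $\Gal(L/F_0)$, and fix $\tau_1 \in \Sigma_L$. Define $k \colon \Sigma_L \to \Q$ by
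\[
k(\tau_1)= \tfrac{1}{2}, \qquad k(\tau_1 \sigma)= -\tfrac{1}{2}, \qquad k(\tau)=0 \ \text{ otherwise.}
\]
Since $c\tau= \tau\sigma$ for all $c$ and $\tau$, this function is balanced. Let $\chi$ be a character of $\gal{L}$ with weights $k$, as in Lemma \ref{characters}. Let $V$ be the restriction to $\gal{F}$ of $\Ind_{\gal{L}}^{\gal{F_0}} \chi$, and let $\rho \colon \gal{F} \to \PGL_2(\Qlb)$ be its projectivization.

Over $F'=FL$ we have $V \cong \chi \oplus \chi^\sigma$. At $\tau \in \Sigma_{F'}$, the two summands have weights $k(\tau|_L)$ and $-k(\tau|_L)$, which are congruent modulo $\Z$. So $V$ is $\Q$-de Rham. Then $\theta_{\End(V)}=0$, and $\rho$ is geometric because $\End(V)$ is a faithful representation of $\PGL_2$.

On $\gal{F'}$, the representation $\rho$ is the character $\varphi= \chi/\chi^\sigma$, with values in the diagonal torus. Its weights $2k(\tau|_L)$ are not all zero, so it has infinite order and Zariski-dense image in that torus. The irreducible representations of the torus give the powers $\varphi^j$, with weights $2jk(\tau|_L)$. As $L \subset F'_{cm}$, Hypothesis \ref{sym} holds with $w=0$. The monodromy group of $\rho$ is reductive, since its identity component is a torus.

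Finally, $\theta_V(\tau)$ equals $\frac{1}{2}$ if $\tau$ agrees with $\tau_1$ on $F_0$, and equals $0$ otherwise. Both values occur, because $F_0 \neq \Q$. By Lemma \ref{balanced} and Proposition \ref{twist}, $V$ has no geometric twist. That is, $\rho$ has no geometric lift.
\end{proof}

\begin{eg}\label{field}
Let $F= \Q(\alpha, \sqrt{2})$, where $\alpha^4+\alpha+1=0$. This quartic has no real root, discriminant $229$, and Galois group $S_4$. So $F$ is totally imaginary, and it is the fixed field of $S_3 \times 1$ in a Galois extension with group $S_4 \times \Z/2$. The complex conjugations are the double transpositions in $S_4 \times 1$, so the group $\Delta$ from the proof of Lemma \ref{balanced} maps onto the Klein four-group. Together with $S_3 \times 1$ it generates $S_4 \times 1$. Hence $F_{cm}= \Q(\sqrt{2})$, and Theorem \ref{main}(2) applies to $F$.
\end{eg}

\begin{rmk}
In \cite{variations}, the step that fails for such fields is the version modulo $n$ of Corollary 2.3.16. Its proof prescribes weights at one embedding of $F_{cm}$ from each conjugate pair, as ours does in Lemma \ref{balanced}, and this requires $F_{cm}$ to be imaginary. The issue does not arise over fields that contain a CM field.
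\end{rmk}

\end{document}
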